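\documentclass[11pt,letterpaper]{amsart}

\usepackage{microtype,mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\Br}{Br}

\title[Tangent sections and approximation on Fermat hypersurfaces]
{Weak approximation on Fermat hypersurfaces of degree $q+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $q>2$ be a power of a prime $p$. We prove that the Fermat hypersurface
of degree $q+1$ satisfies weak approximation over every global field of
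characteristic $p$ when its Fano index is at least two, and that weak
approximation fails at every place when it is not Fano. This establishes
the function field form of Colliot-Th\'el\`ene's conjecture for a family
of hypersurfaces of arbitrarily large degree $d$ in only $d+2$ variables.
\end{abstract}

\maketitle

\section{Introduction}

Fano hypersurfaces are expected to have as many rational points as local
conditions permit. Colliot-Th\'el\`ene \cite{CT} conjectured that the
rational points of a smooth projective rationally connected variety over a
number field are dense in its Brauer--Manin set. A smooth hypersurface
$X\subset\Pp^n_K$ with $n\geq4$ has only constant Brauer classes
\cite[Appendix~A]{PV}. If its degree $d$ is at most $n$, the conjecture
therefore reads $\overline{X(K)}=X(\A_K)$. The same question is asked over
global function fields; see \cite{Tian}.

For large $d$, the main tool is the circle method. Even square-root
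cancellation on the minor arcs only treats equations in more than $2d$
variables, so the range $d\leq n<2d$ has remained out of reach, even for
Fermat hypersurfaces.

We settle the question for the Fermat hypersurfaces of degree $q+1$, where
$q>2$ is a power of the characteristic, in all dimensions but one. There is
no restriction on the genus of the function field or on the size of its
constant field. Throughout, $K$ is a global field of characteristic $p>0$,
$q>2$ is a power of $p$, and $d=q+1$.

\begin{thm}\label{main}
Let $X=\{x_0^d+\dots+x_n^d=0\}\subset\Pp^n_K$. If $n\geq d+1$, then
\[
 \overline{X(K)}=X(\A_K).
\]
If $2\leq n\leq d-1$, then $X(K)$ is nonempty, and it is nowhere dense in
$X(K_v)$ for every place $v$.
\end{thm}

The remaining case $n=d$, where the Fano index $n+1-d$ equals one, is not
decided here. To our knowledge, Theorem~\ref{main} gives the first smooth
hypersurfaces of unbounded degree $d$ over a global field for which weak
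approximation is proved in at most $2d$ variables.

\begin{rmk}\label{Brauer}
When $4\leq n\leq d-1$, the failure of weak approximation is not explained
by the Brauer group. This range includes the Calabi--Yau case $n=d-1$, for
instance the Fermat quintic threefold over $\Ff_2(t)$.
\end{rmk}

The proof applies to a larger class of equations. For
$A=(a_{ij})\in\mathrm{GL}_{n+1}(K)$, put
\begin{equation}\label{hypersurface}
 \pr xy=\sum_{i,j=0}^n a_{ij}x_iy_j^q,\qquad
 X=\{\pr xx=0\}\subset\Pp^n_K.
\end{equation}
These are the smooth $q$-bic hypersurfaces of Cheng \cite{ChengFano}, and
they include all smooth diagonal hypersurfaces of degree $d$. Call a place
$v$ \emph{admissible} if, after a linear change of coordinates over $K_v$
and a rescaling of the equation, the following conditions hold: the matrix
$A$ has entries in $\Oo_v$, its reduction has rank at least $q+3$, and every
point of $X(K_v)$ reduces to a smooth point of the special fibre. When
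$n\geq d+1$, every place with $A\in\mathrm{GL}_{n+1}(\Oo_v)$ is admissible,
so only finitely many places are excluded.

\begin{thm}\label{general}
Let $X$ be as in \eqref{hypersurface}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\geq d+1$ and $X(K)$ is infinite, then $X(K)$ is dense in
$\prod_{v\in S}X(K_v)$ for every finite set $S$ of admissible places.
\item If $2\leq n\leq d-1$, then $X(K)$ is nowhere dense in $X(K_v)$ for
every place $v$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{diagonal}
Let $K=k(t)$ and $n\geq d+2$. Let $a_0,\dots,a_n\in k[t]$ be pairwise
coprime squarefree polynomials of the same positive degree. Then the
hypersurface $\sum a_ix_i^d=0$ satisfies weak approximation as soon as it
has one rational point.
\end{rmk}

Our rational points come from tangent hyperplane sections. For all but
finitely many $y\in X(K)$, the section
\[
 X_y=\{x\in X:\pr xy=0\}
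\]
is a $K$-rational variety (Lemma~\ref{rational}). We pass from $y$ to a
rational point of $X_y$, and then repeat. Since the equation of $X_y$
involves only the $q$-th powers of the coordinates of $y$, the resulting
parametrizations of $X$ are inseparable, and the implicit function theorem
does not show that their images contain any open set of local points.
What replaces it is the equality $[K_v:K_v^q]=q$. For a fixed local point
$x$, it turns the condition $\pr xy=0$ into $q$ linear equations in $y$, and
with $q+3$ variables these leave room for a point $y\neq x$ of $X$.
Inseparability then works in our favour, because an error in $y$ is raised
to the $q$-th power before it affects $X_y$. We show that, to approximate
$x$ modulo $\pi^m$, it is enough to approximate a suitable $y$ modulo
$\pi^{m-1}$ (Lemma~\ref{step}). Part (i) follows by induction on $m$.
Part (ii) comes from a Wronskian, which is defined when $n\leq q$ and is
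strongly constrained on global points.

\begin{rmk}
Let $B$ be a smooth projective geometrically integral curve over a finite
field $k$ of characteristic $p$. For $n\geq d+1$, Theorem~\ref{main} says
that every $k$-morphism from a finite closed subscheme of $B$ to the Fermat
hypersurface extends to $B$. In particular, there are rational curves
defined over $\Ff_p$ with any prescribed finite collection of jets.
\end{rmk}

\subsection{Some literature on hypersurfaces}

Over number fields, the work of Birch \cite{Birch} and Skinner
\cite{Skinner} gives weak approximation for smooth hypersurfaces in more
than $(d-1)2^d$ variables. Lee \cite{Lee} proved an analogue over $k(t)$
for $p>d$. When $p>d$ and $k$ is large, Hase-Liu \cite{HL1} recently
obtained the Hasse principle in quadratically many variables. For Fermat
hypersurfaces, with $p$ and $k$ large, Sawin \cite{Sawin} proved Manin's
asymptotic formula in about $4d$ variables, and Hase-Liu \cite{HL2} lowered
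the number of variables in the related formula for Waring's problem to
$2d+1$. For the degrees $d=q+1$, a linear bound in Waring's problem is due
to Yamagishi \cite{Yamagishi}. All these results need more than $2d$
variables. They also count points, which our method does not.

Deformation theory gives approximation at places of good reduction when the
constant field is algebraically closed \cite{HT,STZ}, and partial results
when it is finite \cite{Hu}. Closer to our argument is Swinnerton-Dyer's use
of chords and tangents to prove weak approximation, away from finitely many
places, on cubic surfaces with a rational point \cite{SD}. The use of
tangent sections to parametrize cubics goes back to Segre; see
\cite{Kollar}. For the geometric unirationality of the hypersurfaces
\eqref{hypersurface}, see Shioda and Katsura \cite{SK} and Cheng
\cite[\S2.5]{ChengThesis}, who gives a construction by tangent lines. For
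their rational curves, see \cite{Shen}.

Wronskians are a standard tool for diagonal equations over function fields
\cite{Voloch,GV}. Valloni \cite{Valloni} uses weak approximation on
inseparable rational covers to study the closure of the rational points of a
supersingular K3 surface in characteristic two. In
Proposition~\ref{sparse} we use his device of confining a continuous
differential invariant of global points to a finite Riemann--Roch space.

\subsection{Notations}

Valuations are normalized, and $\Oo_v$ is the valuation ring of $K_v$. We
use the same letter for a nonzero vector and the projective point it
defines. Raising all entries of a vector or a matrix to the $q$-th power is
indicated by the superscript $(q)$. The pairing \eqref{hypersurface} is
linear in the first variable and additive in the second, with
$\pr x{cy}=c^q\pr xy$. The differential of $\pr xx$ at a point $y$ is the
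linear form $\pr\cdot y$.

\section{Tangent sections and their local points}

In this section $X$ is as in \eqref{hypersurface}, with $n\geq q+2$. For
$y\in X(K)$, let $T_y\subset K^{n+1}$ be the kernel of $\pr\cdot y$, so that
$X_y$ is the scheme-theoretic intersection $X\cap\Pp(T_y)$. We say that $y$
is a \emph{cone point} if $\pr yw=0$ for all $w\in T_y$. The following facts
are standard (compare \cite{ChengThesis,ChengFano}), and we include a proof
over $K$.

\begin{lemma}\label{rational}
There are only finitely many cone points. If $y\in X(K)$ is not a cone
point, then $X_y$ is geometrically integral and $K$-rational, of dimension
$n-2$.
\end{lemma}

\begin{proof}
Both $\pr yw$ and $\pr wy^q$ are nonzero linear forms in $w^{(q)}$, and $y$
is a cone point exactly when they are proportional. This means that
\begin{equation}\label{cone}
 A^{\mathsf T}y=c\,A^{(q)}y^{(q^2)}
\end{equation}
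for some $c\neq0$. Over $\overline K$ we can rescale $y$ so that $c=1$. The
resulting system has the invertible Jacobian matrix $A^{\mathsf T}$, and
hence has finitely many solutions.

Now suppose that $y$ is not a cone point, and write $T_y=Ky\oplus W$. In
the coordinates $sy+w$, with $w\in W$, the equation of $X_y$ is
\begin{equation}\label{section}
 s\pr yw+\pr ww=0.
\end{equation}
Over $\overline K$ we have $\pr yw=\ell(w)^q$ for a nonzero linear form
$\ell$ on $W$. If $\ell$ divided $\pr ww$, then $X_{\overline K}$ would
contain a linear space of dimension $n-2$. This is impossible, since $X$ is
smooth and $n-2>(n-1)/2$. The polynomial \eqref{section} thus has degree one
in $s$ and coprime coefficients, so it is absolutely irreducible. Solving
for $s$ shows that $X_y$ is $K$-birational to $\Pp(W)$.
\end{proof}

We now fix an admissible place and coordinates as in the definition. Write
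$F$ for the completion and $\Oo=\kappa[[\pi]]$ for its valuation ring, and
denote reduction modulo $\pi$ by a bar. Put
\[
 \begin{aligned}
 R&=\{\bar y\in\kappa^{n+1}:\pr{\bar x}{\bar y}=0
          \text{ for all }\bar x\in\kappa^{n+1}\},\\
 Z&=\{x\in\Oo^{n+1}:\pr xx=0,\ \bar x\notin R\}.
 \end{aligned}
\]
Since $\kappa$ is perfect, $R$ is a subspace whose codimension is the rank
of $\bar A$, and so is at least $q+3\geq6$. For the same reason, the linear
forms $\pr\cdot{\bar y}$ and $\pr\cdot{\bar w}$ are independent whenever
$\bar y$ and $\bar w$ are independent modulo $R$.

By admissibility, every point of $X(F)$ has a representative in $Z$. For
$x\in Z$ and $m\geq1$, let $U(x,m)\subset X(F)$ be the set of points having
a representative in $Z$ congruent to $x$ modulo $\pi^m$. These sets form a
basis of the topology of $X(F)$. By Hensel's lemma, if $y\in\Oo^{n+1}$
satisfies $\bar y\notin R$ and $\pr yy\equiv0\pmod{\pi^m}$, then $y$ is
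congruent modulo $\pi^m$ to an element of $Z$.

We shall use two further observations. First, $1,\pi,\dots,\pi^{q-1}$ is a
basis of $\Oo$ over its subring of $q$-th powers. Expanding the coefficients
of $\pr x\cdot$ in this basis gives, for each $x\in Z$, linear forms
$\ell_0,\dots,\ell_{q-1}\colon\Oo^{n+1}\to\Oo$ with
\begin{equation}\label{expansion}
 \pr xw=\sum_{i=0}^{q-1}\pi^i\ell_i(w)^q.
\end{equation}
Second, every three-dimensional subspace of $\kappa^{n+1}$ contains a
nonzero vector $\bar y$ with $\pr{\bar y}{\bar y}=0$. Indeed, if
$f=[\kappa:\Ff_p]$, this equation is a system of $f$ quadratic forms in $3f$
variables over $\Ff_p$, and the Chevalley--Warning theorem applies.

The next lemma produces points of $X_y$ which may be close to its singular
point $y$.

\begin{lemma}\label{Hensel}
Let $m\geq1$ and $a\geq0$ be integers with $q(m-a)>m$. Let $x,y\in Z$ and
suppose that $y=x+\pi^aw$, where $w\in\Oo^{n+1}$. Assume that $\bar x$ and
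$\bar w$ are independent modulo $R$, and that
$\pr xw\equiv0\pmod{\pi^m}$. Then $X_y$ has a smooth $F$-point in $U(x,m)$.
\end{lemma}

\begin{proof}
Note that $m>a$. For $\xi\in\Oo^{n+1}$, set $x'=x+\pi^m\xi$ and
$w'=w-\pi^{m-a}\xi$, so that $y=x'+\pi^aw'$. After division by $\pi^m$, the
equations $\pr{x'}y=0$ and $\pr{x'}{w'}=0$ become
\[
 \begin{aligned}
 \pi^{-m}\pr xy+\pr\xi y&=0,\\
 \pi^{-m}\pr xw+\pr\xi w&=\pi^{q(m-a)-m}\pr{x+\pi^m\xi}{\xi}.
 \end{aligned}
\]
Their coefficients lie in $\Oo$, because $\pr xy=\pi^{qa}\pr xw$. Modulo
$\pi$ they are affine linear in $\xi$. Their linear parts
$\pr\cdot{\bar y}$ and $\pr\cdot{\bar w}$ are independent, since
$\bar y,\bar w$ span the same subspace as $\bar x,\bar w$. Hensel's lemma
gives a solution $\xi\in\Oo^{n+1}$, and then
\[
 \pr{x'}{x'}=\pr{x'}y-\pi^{qa}\pr{x'}{w'}=0.
\]
Thus $x'$ is a point of $X_y$ in $U(x,m)$. The differentials at $x'$ of the
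two equations of $X_y$ are $\pr\cdot y$ and
$\pr\cdot{x'}=\pr\cdot y-\pi^{qa}\pr\cdot{w'}$. They are independent over
$F$ because $\bar w'=\bar w$, so $x'$ is a smooth point.
\end{proof}

Taking $a=0$ and $w=y-x$, we obtain the following special case.
\begin{equation}\label{far}
 \parbox{0.8\textwidth}{If $x,y\in Z$ have reductions independent modulo
 $R$, and $\pr xy\equiv0\pmod{\pi^m}$, then $X_y$ has a smooth $F$-point in
 $U(x,m)$.}
\end{equation}
It allows us to reach every residue class in two steps.

\begin{lemma}\label{start}
Let $x,z\in Z$. There is $y_0\in Z$ such that $X_z$ has a smooth $F$-point
in $U(y_0,1)$ and such that, for every $y\in U(y_0,1)$, the section $X_y$
has a smooth $F$-point in $U(x,1)$.
\end{lemma}

\begin{proof}
A vector space is not the union of two proper subspaces. Applying this to
the dual of $\kappa^{n+1}/R$, we find a hyperplane $H\supset R$ containing
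neither $\bar x$ nor $\bar z$. Let $C$ be a complement of $R$ in $H$, so
that $\dim C\geq5$. With $\ell_0$ attached to $x$ by \eqref{expansion}, the
linear equations
\[
 \bar\ell_0(\bar y)=0,\qquad \pr{\bar y}{\bar z}=0
\]
define a subspace of $C$ of dimension at least three. Choose in it a nonzero
vector $\bar y_0$ with $\pr{\bar y_0}{\bar y_0}=0$, and lift it to
$y_0\in Z$. Modulo $R$, the vector $\bar y_0$ is independent of $\bar x$ and
also of $\bar z$. Moreover, $\pr{y_0}z\equiv0\pmod\pi$, and
$\pr xy\equiv0\pmod\pi$ whenever $y\equiv y_0\pmod\pi$. Both assertions
follow from \eqref{far}.
\end{proof}

We come to the step which gains precision.

\begin{lemma}\label{step}
Let $x\in Z$ and $m\geq2$. There is $y_0\in Z$ such that, for every
$y\in U(y_0,m-1)$, the section $X_y$ has a smooth $F$-point in $U(x,m)$.
\end{lemma}

\begin{proof}
Let $\ell_0,\dots,\ell_{q-1}$ be attached to $x$ by \eqref{expansion}.
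Suppose first that $m=2$. A complement of $R+\kappa\bar x$ in
$\kappa^{n+1}$ has dimension at least five. It therefore contains a nonzero
vector $\bar y_0$ with
\[
 \bar\ell_0(\bar y_0)=\bar\ell_1(\bar y_0)=\pr{\bar y_0}{\bar y_0}=0.
\]
Lift it to $y_0\in Z$. If $y\equiv y_0\pmod\pi$, then \eqref{expansion}
gives $\pr xy\equiv0\pmod{\pi^2}$, and \eqref{far} applies.

Suppose now that $m\geq3$, and put $a=\lceil m/q^2\rceil\geq1$. We claim
that
\begin{equation}\label{inequalities}
 q^2a\geq m,\qquad q(m-1-a)\geq m.
\end{equation}
The first inequality is clear. For the second, recall that $q\geq3$. If
$a=1$, then $q(m-2)\geq3m-6\geq m$. Otherwise $m>9$ and $a\leq m/9+1$, so
that $q(m-1-a)\geq 8m/3-6\geq m$.

Consider the $q+1$ linear equations
\begin{equation}\label{directions}
 \ell_0(w)=\dots=\ell_{q-1}(w)=0,\qquad \pr wx=0.
\end{equation}
They define a saturated submodule of $\Oo^{n+1}$ of rank at least $n-q$,
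whose image in $\kappa^{n+1}$ thus has dimension at least $n-q$. On the
other hand,
\[
 \dim(R+\kappa\bar x)\leq(n+1)-(q+3)+1=n-q-1.
\]
Hence \eqref{directions} has a solution $w_0\in\Oo^{n+1}$ with
$\bar w_0\notin R+\kappa\bar x$. Since $\pr x{w_0}=\pr{w_0}x=0$, we have
\[
 \pr{x+\pi^aw_0}{x+\pi^aw_0}=\pi^{a(q+1)}\pr{w_0}{w_0}.
\]
The vector $x+\pi^aw_0$ reduces to $\bar x\notin R$. By Hensel's lemma,
there is $y_0\in Z$ with $y_0\equiv x+\pi^aw_0\pmod{\pi^{a(q+1)}}$.

Let $y\in Z$ be congruent to $y_0$ modulo $\pi^{m-1}$, and set
$w=\pi^{-a}(y-x)$. Then
\[
 w-w_0\in\pi^b\Oo^{n+1},\qquad b=\min(qa,\,m-1-a).
\]
By \eqref{inequalities}, we have $qb\geq m$, and in particular $b\geq1$. It
follows that $w$ is integral, that $\bar w=\bar w_0$, and that
\[
 \pr xw=\pr x{w-w_0}\in\pi^{qb}\Oo\subseteq\pi^m\Oo.
\]
Finally, $q(m-a)>m$ by \eqref{inequalities}. All the hypotheses of
Lemma~\ref{Hensel} are satisfied.
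\end{proof}

\section{The closure of the rational points}

We recall the form of weak approximation that we need. Let $Y$ be a
geometrically integral $K$-rational variety with smooth locus
$Y^{\mathrm{sm}}$, let $Y'\subset Y^{\mathrm{sm}}$ be a nonempty Zariski
open subset, and let $S$ be a finite set of places. Then $Y'(K)$ is dense in
$\prod_{v\in S}Y^{\mathrm{sm}}(K_v)$. Indeed, we may shrink $Y'$ to an open
subset of affine space, and $Y'(K_v)$ is dense in $Y^{\mathrm{sm}}(K_v)$ by
the implicit function theorem.

\begin{prop}\label{dense}
Suppose that $n\geq q+2$ and that $X(K)$ contains a point which is not a
cone point. Then $X(K)$ is dense in $\prod_{v\in S}X(K_v)$ for every finite
set $S$ of admissible places.
\end{prop}

\begin{proof}
Let $X(K)^\circ$ be the set of rational points which are not cone points.
By Lemma~\ref{rational} and the preceding paragraph, we have the following
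principle.
\begin{equation}\label{move}
 \parbox{0.8\textwidth}{Let $y\in X(K)^\circ$. If, for each $v\in S$, an
 open set $U_v\subset X(K_v)$ contains a smooth point of $X_y$, then
 $X(K)^\circ$ meets $\prod_{v\in S}U_v$.}
\end{equation}
For each $v\in S$, choose coordinates as in the definition of admissibility,
and let $Z_v$ be the corresponding set. Tangent sections do not depend on
these choices. We prove by induction on $m\geq1$ that $X(K)^\circ$ meets
$\prod_{v\in S}U(x_v,m)$ for every $(x_v)\in\prod_{v\in S}Z_v$.

For $m=1$, fix $z\in X(K)^\circ$. Apply Lemma~\ref{start} to $x_v$ and a
representative of $z$ in $Z_v$, obtaining $y_{0,v}\in Z_v$. By \eqref{move}
for $X_z$, there is $y\in X(K)^\circ$ in $\prod_vU(y_{0,v},1)$. The section
$X_y$ then has a smooth point in each $U(x_v,1)$, and a second application
of \eqref{move} gives the assertion.

For $m\geq2$, let $y_{0,v}$ be attached to $x_v$ and $m$ by
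Lemma~\ref{step}. The induction hypothesis provides $y\in X(K)^\circ$ in
$\prod_vU(y_{0,v},m-1)$. The section $X_y$ has a smooth point in each
$U(x_v,m)$, and \eqref{move} completes the induction.
\end{proof}

Since there are finitely many cone points, this proves
Theorem~\ref{general}(i).

We turn to the range $2\leq n\leq q$. Choose $t\in K\setminus K^p$, and let
$L$ be $K$ or one of its completions. Then $1,t,\dots,t^{q-1}$ is a basis of
$L$ over $L^q$. The homomorphism of $L^q$-algebras
\[
 L\longrightarrow L[\tau]/(\tau^q),\qquad t\longmapsto t+\tau,
\]
has the form $f\mapsto\sum_{i<q}D_i(f)\tau^i$, where the $D_i$ are the Hasse
derivatives. They are $L^q$-linear, and hence continuous on each completion.
They preserve $\Oo_v$ whenever $t$ is regular at $v$ and $dt$ does not
vanish there, since the above basis is then also a basis of $\Oo_v$ over its
subring of $q$-th powers.

Let $x\in L^{n+1}$ be a nonzero vector with $\pr xx=0$, and put
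$b_j=\sum_ia_{ij}x_i$. Applying $D_i$ to $\sum_jb_jx_j^q=0$ gives
\[
 \sum_{j=0}^nD_i(b_j)\,x_j^q=0\qquad(0\leq i<n).
\]
Let $W_j(x)$ be $(-1)^j$ times the minor of the $n\times(n+1)$ matrix
$(D_ib_j)$ obtained by deleting column $j$. The vector $(W_j(x))_j$ is zero
if this matrix has rank less than $n$, and spans its kernel otherwise. There
is thus a unique $\lambda(x)\in L$ with
\begin{equation}\label{Wronskian}
 W_j(x)=\lambda(x)\,x_j^q\qquad(0\leq j\leq n).
\end{equation}
For $c\in L^\times$, the Leibniz rule gives $W_j(cx)=c^nW_j(x)$, so that
\begin{equation}\label{weight}
 \lambda(cx)=c^{n-q}\lambda(x).
\end{equation}

\begin{lemma}\label{fibres}
Let $v$ be a place and let $\widehat X$ be the affine cone over $X$ with its
vertex removed. Every fibre of $\lambda\colon\widehat X(K_v)\to K_v$ is
closed and has empty interior.
\end{lemma}

\begin{proof}
The function $\lambda$ is continuous by \eqref{Wronskian}. Suppose that it
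is constant near a point $x$. After renumbering, we may assume that
$x_n\neq0$. The $b_j$ are linear coordinates on $K_v^{n+1}$, in which the
differential of $\pr xx$ is $\sum_jx_j^q\,db_j$. Hence $b_0,\dots,b_{n-1}$
are analytic coordinates on $\widehat X(K_v)$ near $x$. In a neighbourhood
of $x$ we have, for some constant $c$,
\[
 \det(D_ib_j)_{0\leq i,j<n}=c\,x_n^q.
\]

If $c=0$, replace $b_j$ by $b_j+\varepsilon^qt^j$ for $0\leq j<n$. The
matrix $(D_it^j)$ is unitriangular, so the determinant becomes a monic
polynomial of degree $n$ in $\varepsilon^q$. It cannot vanish for all small
$\varepsilon\in K_v$.

If $c\neq0$, replace $b_0$ by $(1+\varepsilon^q)b_0$ and keep
$b_1,\dots,b_{n-1}$ fixed. The determinant is multiplied by
$1+\varepsilon^q$, so $x_n$ is multiplied by $1+\varepsilon$. But $x_n$ is
an analytic function of $b_0,\dots,b_{n-1}$, so it changes by
$O(|\varepsilon|^q)$. This is a contradiction for small $\varepsilon\neq0$.
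\end{proof}

\begin{prop}\label{sparse}
If $2\leq n\leq q$, then $X(K)$ is nowhere dense in $X(K_v)$ for every
place $v$.
\end{prop}

\begin{proof}
For each place $u$, continuity and compactness give an integer $c_u\geq0$
such that $u(W_j(x))\geq-c_u$ for all $j$ and all integral
$x\in\widehat X(K_u)$. We can take $c_u=0$ for all but finitely many $u$.
Let $x\in\widehat X(K)$ and put $m_u=\min_ju(x_j)$. Rescaling $x$ to be
primitive at $u$, and using \eqref{Wronskian} and \eqref{weight}, we find
\begin{equation}\label{poles}
 u(\lambda(x))\geq(n-q)m_u-c_u.
\end{equation}

If $n=q$, then $\lambda$ is a function on $X(K_v)$, and \eqref{poles} shows
that its values on $X(K)$ lie in the Riemann--Roch space of the divisor
$\sum_uc_u\,u$. This space is a finite set. Thus $X(K)$ is contained in
finitely many fibres of $\lambda$, and Lemma~\ref{fibres} applies.

If $n<q$ and $\lambda(x)\neq0$, then \eqref{poles} and the product formula
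give
\[
 (q-n)h(x)\leq\sum_uc_u\deg u,
\]
where $h(x)=-\sum_um_u\deg u$ is the height. Only finitely many points of
$\Pp^n(K)$ satisfy this bound. All the other points of $X(K)$ lie in the
subset $\{\lambda=0\}$ of $X(K_v)$, which is closed with empty interior by
Lemma~\ref{fibres}. Since $X(K_v)$ has no isolated points, the assertion
follows.
\end{proof}

This proves Theorem~\ref{general}(ii). Now let $X$ be the Fermat
hypersurface. There is a nonzero triple $(\alpha,\beta,\gamma)\in\Ff_p^3$
with $\alpha^2+\beta^2+\gamma^2=0$. It also satisfies
$\alpha^d+\beta^d+\gamma^d=0$, so $X(K)$ is nonempty for $n\geq2$. If
$n\geq d+1$, then $n\geq5$, and $X(K)$ contains the infinitely many points
\[
 (\alpha:\beta:\gamma:s\alpha:s\beta:s\gamma:0:\dots:0),\qquad s\in K.
\]
Every place is admissible, because $A$ is the identity matrix.
Theorem~\ref{main} therefore follows from Theorem~\ref{general}.

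\begin{proof}[Proof of Remark~\ref{Brauer}]
We check that every $\alpha\in\Br(X)$ is constant when $n\geq4$, including
the classes of $p$-power order. By a theorem of \v{C}esnavi\v{c}ius and
Scholze \cite{CS}, a Noetherian local complete intersection ring of
dimension at least four has the same Brauer group as its punctured spectrum.
Apply this to the local ring $\Lambda$ at the vertex of the affine cone over
$X$. The pullback of $\alpha$ extends to a class $\beta\in\Br(\Lambda)$.

Put $E=K(X)$. The generic line of the cone gives a local homomorphism
$\Lambda\to E[[s]]$. The images of $\beta$ and $\alpha_E$ in $\Br(E[[s]])$
agree over $E((s))$, and hence are equal. Setting $s=0$ shows that
$\alpha_E$ comes from $\Br(K)$. Since $\Br(X)\to\Br(E)$ is injective,
$\alpha$ is constant.
\end{proof}

\begin{proof}[Proof of Remark~\ref{diagonal}]
At infinity, and at the finite places dividing no $a_i$, the coefficients
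are units after a common rescaling. At a place $v$ dividing $a_i$, the
reduction has rank $n\geq q+3$, and its only singular point is the $i$-th
coordinate point. For a primitive vector reducing to this point, the term
$a_ix_i^d$ has valuation one and the other terms have valuation at least
$d$. Such a vector is not a zero of the equation. Hence all places are
admissible.

A rational point $y$ has at least two nonzero coordinates, say $y_i$ and
$y_j$. If it were a cone point, then \eqref{cone} would give
$(a_iy_i^d)^{q-1}=(a_jy_j^d)^{q-1}$. Taking valuations at a place dividing
$a_i$ would give $1\equiv0\pmod d$. So $y$ is not a cone point, and
Proposition~\ref{dense} applies.
\end{proof}

\section*{Final comments}

The bound $n\geq d+1$ comes from the system \eqref{directions}. It consists
of $q+1$ linear equations in $n+1$ unknowns, and $x$ itself is always a
solution. A second solution is guaranteed as soon as $n\geq q+2$. The
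Wronskian \eqref{Wronskian}, on the other hand, uses $n$ operators linear
over $K^q$, and only $D_0,\dots,D_{q-1}$ are available. For $n=q+1$ neither
argument applies, and we do not know whether weak approximation holds. The
first case is the Fermat quartic threefold in characteristic three.

For hypersurfaces with nonconstant coefficients, the construction starts
from a rational point, so it says nothing about the Hasse principle. We also
make no claim at the places which are not admissible. Finally, the
hypothesis $q>2$ is used to find zeros over the residue field and in
\eqref{inequalities}; it excludes only the cubics in characteristic two.

\section*{Use of artificial intelligence}

The arguments and the text of this article were produced by an AI language
model. They have not been refereed.

\end{document}
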